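\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}

\title{A central limit theorem in the $\beta$-model with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{YX} proved asymptotic normality of the maximum likelihood estimator in the $\beta$-model when all parameters are nearly bounded. We determine when inference on a vertex parameter is possible with no restriction on the parameter vector. The answer is given by an explicit index $R_i$. If $R_i\to0$, the conditional maximum likelihood estimator is asymptotically normal, with a standard error of exact order $R_i^{1/2}$ and a Berry--Esseen bound that holds uniformly over the whole parameter space. Every valid confidence interval has length of order at least $\min(1,R_i^{1/2})$, so the condition is necessary and the rate is optimal at every parameter value. The theory covers networks with bounded average degree, isolated vertices and power-law hubs. Examples show that the ordinary maximum likelihood estimator and the Fisher information can both give the wrong answer.
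\end{abstract}

\section{Introduction}

In the $\beta$-model, a graph on $t$ vertices has independent edges, and vertices $j$ and $k$ are adjacent with probability
\[
p_{jk}=\frac{e^{\beta_j+\beta_k}}{1+e^{\beta_j+\beta_k}}\qquad(j\ne k).
\]
The model descends from that of \citet{HL}. One graph is observed and every vertex brings its own parameter, so it is not obvious that any parameter can be estimated \citep{NS}. \citet{CDS} showed that the maximum likelihood estimator is consistent when the parameters are bounded. \citet{YX} showed that a fixed number of its coordinates are asymptotically normal when $L_t=\max_k|\beta_k|=o(\log\log t)$. Observed networks are usually far from this regime. They are sparse, their degrees vary over orders of magnitude, and one isolated vertex prevents the estimator from existing \citep{RPF}.

Later work has relaxed the conditions in several ways. \citet{CKL} assume that most parameters are equal. \citet{Shao} use a penalized likelihood and allow all expected degrees to be as small as a large multiple of $\log t$, provided that they are not too unequal. \citet{VW} give sharp worst-case conditions for the existence of the estimator. The closest result to ours is that of \citet{FJTY}. They study a ratio of triangle counts, also used by \citet{Chang}, and prove that it is asymptotically normal for $\beta_i$ if $\max_ke^{\beta_k}\to0$ and $e^{\beta_i}\sum_ke^{\beta_k}\to\infty$. They also obtain the minimax rate over such a class. Their first condition makes every edge unlikely, which excludes power-law networks whose degrees have infinite variance.

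In this paper we give a necessary and sufficient condition for inference on given vertex parameters, valid for all $\beta\in\mathbb R^t$, and show that one estimator succeeds whenever any method does. The estimator maximizes the likelihood conditional on the other degrees, as \citet{A70} proposed for problems with incidental parameters.

The proof has three parts. First, the conditional law is nearly normal whenever its variance is large, because of the location of the zeros of its generating function. \citet{KY} used zeros in this way for a $2\times2$ table, and we draw on \citet{Wagner}, \citet{LPRS}, \citet{MS} and \citet{EF}. Second, we bound the conditional variance from below by averaging over long alternating trails. These generalize the cycles of \citet{FJTY}, and we treat them by the second moment method for random paths \citep{BPP,Abbe}. Third, we prove a matching bound for all procedures by perturbing $\beta$ across a family of cuts, in the spirit of \citet{NW}. Some of the nuisance parameters have to be perturbed at random.

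\section{Main results}

Let $A_{jk}$ be the edge indicators and $d=(d_1,\ldots,d_t)^T$ the degrees. Put $v_{jk}=p_{jk}(1-p_{jk})$ for $j\neq k$ and $v_{ii}=\var(d_i)$, so that $V=(v_{jk})$ is the Fisher information matrix. Throughout, $C$ denotes an absolute constant whose value may change from line to line.

The parameter of interest is $\theta=(\beta_1,\ldots,\beta_r)^T$. Write $D=(d_1,\ldots,d_r)^T$ and let $\F$ be the $\sigma$-field generated by $d_{r+1},\ldots,d_t$. Let $\Gamma(x)$ be the number of graphs with degree sequence $(x,d_{r+1},\ldots,d_t)$. Then
\[
\pr(D=x\mid\F)=\Gamma(x)\exp\{\theta^Tx-K(\theta)\},\qquad K(\theta)=\log\sum_x\Gamma(x)e^{\theta^Tx},
\]
which is free of the other parameters. The conditional maximum likelihood estimator $\tilde\theta$ maximizes $\theta^TD-K(\theta)$. We say that it exists if there is a unique maximizer, and otherwise give statistics that involve it arbitrary values. Let $J(\cdot)=\nabla^2K(\cdot)$, let $J=J(\theta)=\mathrm{cov}(D\mid\F)$ at the true value, and let $\tilde J=J(\tilde\theta)$. Define
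\[
\sigma_i^2=\sup_{a:\,a_i=1}(a^TJa)^{-1}\in(0,\infty].
\]
If all the $\sigma_i$ are finite, then $J$ is nonsingular and $\sigma_i^2=(J^{-1})_{ii}$.

We now define the index. For a closed interval $I$ and a sign $s\in\{+,-\}$, put
\[
N_s(I)=\sum_{k=1}^t\exp\{-\dist(s\beta_k,I)\},\qquad N_s(z)=N_s(\{z\}).
\]
Thus $N_+(z)$ and $N_-(z)$ are smoothed counts of the parameters near $z$ and near $-z$, and
\begin{equation}\label{vN}
v_{ii}\le N_-(\beta_i)\le4v_{ii}+1 .
\end{equation}
Call $z$ \emph{admissible} if $N_+(z)\ge1$ and $N_-(z)\ge1$. For $z\le w$ let
\begin{equation}\label{cdef}
c(z,w)=e^{z-w}\max\{N_+(z)N_-(w),\ N_-(z)N_+(w),\ N_+([z,w]),\ N_-([z,w])\}.
\end{equation}
Define
\[
\rho_i=\inf\sum_{l=1}^m\frac1{c(z_{l-1},z_l)},\qquad R_i=\frac1{v_{ii}}+\rho_i,\qquad R=R_1+\cdots+R_r .
\]
The infimum is over all $m\ge1$ and all admissible $0=z_0\le\cdots\le z_m=|\beta_i|$, and is infinite if there are none. The term $1/v_{ii}$ would be present even if the other parameters were known. The term $\rho_i$ is the price of not knowing them. An edge mainly compares a parameter near $z$ with one near $-z$, and $\rho_i$ is the resistance of the best chain of such comparisons between $|\beta_i|$ and the origin.

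Our first two theorems hold for each finite $t$.

\begin{theorem}\label{T1}
The following hold for all $t\ge2$, $r\le t$ and $\beta\in\mathbb R^t$.

\noindent(a) For $i\le r$, $E\{\min(1,\sigma_i^2)\}\le CR_i$. If $R\le1$, then also $E(\sigma_i^{-2})\le C/R_i$.

\noindent(b) For every nonzero $a\in\mathbb R^r$,
\[
\sup_x\left|\pr\left\{\frac{a^T(\tilde\theta-\theta)}{(a^T\tilde J^{-1}a)^{1/2}}\le x\right\}-\Phi(x)\right|\le CrR^{1/2}\log(2+1/R),
\]
where $\Phi$ is the standard normal distribution function.
\end{theorem}

A confidence set is \emph{honest} at level $1-\alpha$ if its coverage probability is at least $1-\alpha$ for every $\beta\in\mathbb R^t$.

\begin{theorem}\label{T2}
Let $\mathcal C$ be any confidence set for $\beta_i$ that is honest at level $1-\alpha$. Then, for every $\beta\in\mathbb R^t$ and $0<\epsilon\le1$,
\[
\pr_\beta\{\diam\,\mathcal C\ge\epsilon\min(1,R_i^{1/2})\}\ge1-2\alpha-C\epsilon .
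\]
\end{theorem}

Now let $t\to\infty$ with $r$ fixed, and let $\beta$ depend on $t$ in any way.

\begin{theorem}\label{T3}
Fix $0<\alpha<1/2$. The following are equivalent:

\noindent(a) $R\to0$;

\noindent(b) $\tilde\theta$ exists with probability tending to one, and $\tilde J^{-1}\to0$ in probability;

\noindent(c) there are confidence sets for $\theta$, honest at level $1-\alpha$, whose diameters tend to zero in probability.

\noindent When they hold, $J^{1/2}(\tilde\theta-\theta)$ is asymptotically standard multivariate normal, $J^{-1/2}\tilde JJ^{-1/2}\to I_r$ in probability, and each $\sigma_i^2/R_i$ is bounded away from zero and infinity in probability.
\end{theorem}

When $\rho_i$ is negligible, the normalization is that of \citet{YX}. Let $G=\mathrm{diag}(v_{11},\ldots,v_{rr})$.

\begin{theorem}\label{T4}
Suppose that $v_{ii}\to\infty$ and $v_{ii}\rho_i\to0$ for each $i\le r$. Then $G^{-1/2}JG^{-1/2}\to I_r$ in probability, and
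\[
G^{1/2}(\tilde\theta-\theta)=G^{-1/2}\{D-E(D)\}+o_p(1)
\]
is asymptotically standard multivariate normal. Thus $\tilde\theta$ attains the information bound that would apply if $\beta_{r+1},\ldots,\beta_t$ were known.
\end{theorem}

\begin{corollary}\label{C1}
The conclusion of Theorem~\ref{T4} holds if
\begin{equation}\label{simple}
\sum_{k=1}^te^{-|\beta_i|-|\beta_k|}\to\infty\qquad(i=1,\ldots,r).
\end{equation}
If $\max_k\beta_k$ is bounded above, then \eqref{simple} is equivalent to $\min_{i\le r}E(d_i)\to\infty$, and also to the conditions of Theorem~\ref{T3}.
\end{corollary}

Condition \eqref{simple} is implied by the conditions of \citet{YX} and by those of \citet{FJTY}. The proofs are in Appendix~4, and rest on three propositions established in Appendices~1--3.

\begin{remark}
Condition (b) of Theorem~\ref{T3} concerns only the reported standard errors, so the user need not know $R$. Outside the setting of Theorem~\ref{T4} we determine the order of the conditional variance, but not a deterministic asymptotic equivalent for it.
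\end{remark}

\begin{remark}
The estimator depends on at most $t^r$ counts $\Gamma(x)$. By the construction of \citet{Tutte}, each is a known multiple of the number of perfect matchings in an auxiliary graph. The counts can therefore be approximated in randomized polynomial time \citep{OAI,LM}. Our proofs do not use this fact, and we do not study fast implementations.
\end{remark}

\section{Examples}

\begin{example}
The simulations of \citet{YX} take $\beta_k=kL_t/t$, and the ordinary estimator never existed in their runs with $L_t=\log t$. For this design \eqref{simple} holds whenever $L_t=o(t)$. If $L_t/t$ stays away from zero along a subsequence, then $v_{11}$ is bounded along it. Hence $L_t=o(t)$ is necessary and sufficient for inference on the first $r$ parameters.
\end{example}

\begin{example}
Let $e^{\beta_k}=t^{-1/2}(t/k)^\gamma$ with $0<\gamma<1$. The expected degrees follow a power law with finite mean, and with infinite limiting variance if $\gamma\ge1/2$. A positive fraction of the vertices are isolated. Since $\sum_ke^{-|\beta_k|}\ge t^{1/2}/2$ for $t\ge4$, and $e^{|\beta_i|}\asymp t^{|\gamma-1/2|}$ for fixed $i$, condition \eqref{simple} holds. The parameters of the $r$ largest hubs are therefore estimated efficiently for every such $\gamma$.
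\end{example}

\begin{example}
Let the parameters be equally spaced on $[-L,L]$, with $\beta_1=L$ and $1\le L=o(t)$. On $[0,L]$ we have $N_s([z,w])\asymp(1+w-z)t/L$, so $v_{11}\asymp t/L$ and $\rho_1\asymp L^3/t^2$. Inference on $\beta_1$ is possible exactly when $L=o(t^{2/3})$. Theorem~\ref{T4} applies when $L=o(t^{1/2})$, and beyond this point the optimal rate is $L^{3/2}/t$.
\end{example}

\begin{example}
The ordinary estimator can be inconsistent although $R\to0$. Let $\beta_1=b+\vartheta$, $\beta_2=b$ and $\beta_k=-b$ for $k\ge3$, where $e^b=t^{3/4}$ and $\vartheta\ne0$ is fixed. A chain with $m=1$ gives $R_1+R_2=O(t^{-1/2})$. Delete the isolated vertices, and suppose that the ordinary estimator $\hat\beta$ then exists.

There are $O_p(t^{1/2})$ edges among the vertices $k\ge3$, and by the likelihood equations the fitted number differs from this by at most one. Among these vertices, degrees one and two occur in positive proportions and larger degrees in a vanishing proportion. Vertices of equal degree have equal estimates, so $\hat p_{1k}+\hat p_{2k}\to d_k$ when $d_k\in\{1,2\}$. For $d_k=1$, the likelihood equation of vertex 1 then forces $\hat p_{1k}$ to converge to the limiting proportion of such vertices that are attached to vertex 1, namely $e^\vartheta/(1+e^\vartheta)$. Hence $\hat\beta_1-\hat\beta_2\to2\vartheta$, as in the Rasch model with two items \citep{A73}.
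\end{example}

\begin{example}
The Fisher information can be misleading. Let $e^{\beta_1}=t^{3/2}$ and $e^{\beta_k}=t^{-5/6}$ for $k\ge2$. By symmetry,
\[
(V^{-1})_{11}=\frac1{v_{11}}+\frac1{4\sum_{1<j<k}v_{jk}}\asymp t^{-1/3}.
\]
However, $N_+<1$ between $(\log t)/6+1$ and $3(\log t)/2-1$. Some link $[z,w]$ of every chain must cover this interval, and then $c(z,w)\le e^2t^{-1/3}$. So $R_1\to\infty$, and no honest interval for $\beta_1$ shrinks, although the Cram\'er--Rao bound tends to zero.
\end{example}

\section*{Appendix 1}

In this appendix we condition on $\F$.

\begin{lemma}\label{L1}
For every $\theta$ and $a\in\mathbb R^r$, the conditional cumulants $\kappa_m$ of $a^TD$ satisfy
\[
|\kappa_{m+1}|\le m\,m!\,(2\|a\|_\infty)^{m-1}\kappa_2\qquad(m\ge1).
\]
In particular, $|\kappa_3|\le8\|a\|_\infty\kappa_2$.
\end{lemma}

\begin{proof}
The polynomial $\prod_{j<k}(1+\zeta_j\zeta_k)$ counts graphs by degree sequence, and it does not vanish when all $\zeta_j$ have positive real part. Differentiating in one variable, or setting one variable to zero, either preserves this property or gives the zero polynomial. This follows from the Gauss--Lucas and Hurwitz theorems; see \citet{COSW}. Extracting the coefficient of $\prod_{k>r}\zeta_k^{d_k}$ shows that $\sum_x\Gamma(x)\zeta^x$ has the same property.

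Take $\|a\|_\infty=1$. It follows that $\psi(z)=\log E\{\exp(za^TD)\mid\F\}$ is analytic for $|\mathrm{Im}\,z|<\pi/2$. The next step is a reflection argument of the kind used by \citet{MS} and \citet{EF}. Let $u(x,y)=\mathrm{Re}\,\psi(x+\mathrm iy)$ and $0<y_0<\pi/4$. The function $u(x,y)-u(x,2y_0-y)$ is harmonic for $0\le y\le y_0$. It is nonnegative at $y=0$ and zero at $y=y_0$. It tends to zero uniformly as $|x|\to\infty$, because one exponential dominates the finite sum. By the maximum principle it is nonnegative, so $\mathrm{Im}\,\psi'(x+\mathrm iy_0)=-u_y(x,y_0)\ge0$. Therefore
\[
\mathrm{Im}\,\psi'(e^{\mathrm i\phi}/2)=\sum_{m\ge1}\frac{\kappa_{m+1}}{2^mm!}\sin m\phi\ge0\qquad(0\le\phi\le\pi).
\]
Integrating against $m\sin\phi\pm\sin m\phi\ge0$ gives $|\kappa_{m+1}|/(2^mm!)\le m\kappa_2/2$.
\end{proof}

\begin{proposition}\label{P1}
Suppose that $\varepsilon=\max_{i\le r}\sigma_i$ is finite, and let $Z=J^{-1/2}\{D-E(D\mid\F)\}$.

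\noindent(a) For every unit vector $e$, $\sup_x|\pr(e^TZ\le x\mid\F)-\Phi(x)|\le C\varepsilon$. Also, $\pr(|e^TZ|>x\mid\F)\le2\exp(-x^2/3)$ for $0\le x\le1/(16\varepsilon)$.

\noindent(b) If $\varepsilon|Z|\le1/C$, then $\tilde\theta$ exists and
\[
|J^{1/2}(\tilde\theta-\theta)-Z|\le C\varepsilon|Z|^2,\qquad\|J^{-1/2}\tilde JJ^{-1/2}-I_r\|\le C\varepsilon|Z|,
\]
where the norms are the Euclidean and operator norms.
\end{proposition}

\begin{proof}
Let $k(u)=\log E\{\exp(u^TZ)\mid\F\}$. Since $\|J^{-1/2}u\|_\infty\le\varepsilon|u|$, Lemma~\ref{L1} shows that, for $\varepsilon|u|<1/2$,
\[
k(u)=|u|^2/2+\sum_{m\ge3}k_m(u),\qquad|k_m(u)|\le(2\varepsilon)^{m-2}|u|^m,
\]
where $k_m$ is a homogeneous polynomial of degree $m$. For complex $x$ with $|x|\le1/(16\varepsilon)$ this gives
\[
|k(xe)-x^2/2|\le4\varepsilon|x|^3\le|x|^2/4 .
\]
Part (a) follows from Esseen's smoothing inequality and Chernoff's bound.

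By polarization, $\|\nabla^2k_m(u)\|\le C^m(\varepsilon|u|)^{m-2}$. Hence $\|\nabla^2k(u)-I_r\|\le C\varepsilon|u|$ when $\varepsilon|u|$ is small. In the variable $u=J^{1/2}(\theta'-\theta)$, the conditional log-likelihood at $\theta'$ is $u^TZ-k(u)$ plus a constant, and it is strictly concave. If $\varepsilon|Z|$ is small, then $\nabla^2k\ge I_r/2$ on the ball $|u|\le4|Z|$, so the maximizer $\tilde u$ lies in this ball. Part (b) follows from $\nabla k(\tilde u)=Z$ and $\nabla^2k(\tilde u)=J^{-1/2}\tilde JJ^{-1/2}$.
\end{proof}

\section*{Appendix 2}

Taking the complement of the graph changes $\beta$ to $-\beta$ and leaves $R_i$ and $\sigma_i$ unchanged. In this appendix and the next we therefore assume that $b=\beta_i\ge0$.

\begin{proposition}\label{P2}
For $i\le r$, $E\{\min(1,\sigma_i^2)\}\le CR_i$. If $v_{ii}\to\infty$ and $v_{ii}\rho_i\to0$, then for each $\eta>0$ there are events $\mathcal E_i$, with probability tending to one, such that $\limsup E(v_{ii}\sigma_i^2;\mathcal E_i)\le1+\eta$.
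\end{proposition}

We need two lemmas. Put
\[
h(z)=N_+(z)N_-(z),\qquad f_s(z)=e^zN_s(z),\qquad g_s(z)=e^{-z}N_s(z).
\]
Then $f_s$ is nondecreasing, $g_s$ is nonincreasing and $h=f_sg_{-s}$. For $z\le w$ let
\[
\lambda(z,w)=\min_s\min\{f_s(w)/f_s(z),\ g_s(z)/g_s(w)\}.
\]
This function is continuous, $1\le\lambda(z,w)\le e^{w-z}$, and $\lambda(z,w)\ge\lambda(z,u)\lambda(u,w)$ for $z\le u\le w$. Both $\lambda$ and $c$ are unchanged when $[z,w]$ is reflected in the origin. Call $[z,w]$ \emph{wide} if $\lambda(z,w)\ge8$. A wide interval has length at least $\log8>1$.

\begin{lemma}\label{L2}
Let $z\le w$ be admissible. Then $c(z,w)\le\min\{h(z),h(w)\}$. If $\lambda(z,w)\le8$, then $c(z,w)\ge\min\{h(z),h(w)\}/8$.
\end{lemma}

\begin{proof}
The first two terms in \eqref{cdef} are $f_s(z)g_{-s}(w)$, which is at most $h(z)$ and at most $h(w)$. For the others, $e^{z-w}N_s([z,w])\le N_s(z)\le h(z)$, and similarly at $w$. If $f_s(w)\le8f_s(z)$, then $f_s(z)g_{-s}(w)\ge h(w)/8$. If $g_s(z)\le8g_s(w)$, then $f_{-s}(z)g_s(w)\ge h(z)/8$.
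\end{proof}

A \emph{layer sequence} is a sequence $\nu_0,\ldots,\nu_n$ of probability distributions on the vertices, with $n$ odd and with $\nu_0$ and $\nu_n$ the point mass at $i$. Draw $k_l$ and $k_l'$ from $\nu_l$, all independently, and write $E_\nu$ for expectation over these draws. The pair $\{k_{l-1},k_l\}$ is \emph{step} $l$. With $x_l=(-1)^l\beta_{k_l}$, define
\begin{align*}
\Xi^\pm&=E_\nu\prod_{l=1}^n\bigl\{1+e^{\pm(x_l-x_{l-1})}1(k_{l-1}=k_{l-1}',\,k_l=k_l')\bigr\},\\
w^\pm_{l,m}&=E_\nu\bigl\{e^{\pm(x_m-x_l)}1(k_u=k_u'\text{ for }l\le u\le m)\bigr\}\qquad(0\le l<m\le n).
\end{align*}
Expand the product as a sum over sets of steps, and split each set into maximal runs of consecutive steps. The exponents telescope along each run, and different runs involve different layers. Hence
\begin{equation}\label{Xi}
\Xi^\pm\le\prod_{l<m}(1+w^\pm_{l,m})\le\exp\Bigl(\sum_{l<m}w^\pm_{l,m}\Bigr).
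\end{equation}
Call the sequence \emph{simple} if consecutive layers have disjoint supports and no pair of vertices is a possible value of two different steps. For a simple sequence let
\[
W^+=E_\nu\Bigl(\prod_{l\text{ odd}}\frac{A_{k_{l-1}k_l}}{p_{k_{l-1}k_l}}\prod_{l\text{ even}}\frac{1-A_{k_{l-1}k_l}}{1-p_{k_{l-1}k_l}}\Bigr),
\]
and define $W^-$ in the same way with odd and even exchanged.

\begin{lemma}\label{L3}
For a simple sequence, $E(W^\pm)=1$ and $E\{(W^\pm)^2\}=\Xi^\pm$. If $\bar W=E(W^+\mid\F)$ is positive, then
\[
4\bar W^2\sigma_i^2\le E\{(W^+-W^-)^2\mid\F\}.
\]
\end{lemma}

\begin{proof}
The steps of a trail are distinct pairs, so $E(W^\pm)=1$. Two trails can share a pair only at the same step $l$. A shared pair contributes the factor $1/p$ or $1/(1-p)$ to the second moment, and this factor equals $1+e^{\pm(x_l-x_{l-1})}$.

Fix a trail. Weighting by its term in $W^+$ forces the odd steps to be edges and the even steps to be non-edges, and does not affect other pairs. Its term in $W^-$ forces the reverse. In both cases each interior visit to a vertex contributes one to its degree. The two ends contribute two to $d_i$ in the first case and nothing in the second. So, for every function $F$,
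\[
E\{W^+F(d)\}=E\{W^-F(d+2e_i)\},
\]
where $e_i$ is the $i$th coordinate vector. It follows that $E(W^-\mid\F)=\bar W$ and that
\[
\mathrm{cov}(W^+-W^-,\,a^TD\mid\F)=2a_i\bar W .
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
The construction depends on an integer $T\ge T_0$, where $T_0$ is an absolute constant specified in Step 3. Constants $C_T$ depend only on $T$. We may assume that $R_i$ is smaller than any given positive function of $T$.

\emph{Step 1: thinning the chain.} Take an admissible chain $z_0,\ldots,z_m$ whose cost $\sum1/c(z_{l-1},z_l)$ is at most $2\rho_i$. Start from $l=0$, and let $l'\ge l$ be the largest index for which $[z_l,z_{l'}]$ is not wide. Use the link $[z_l,z_{l'}]$, which may be a single point. If $l'<m$, use also the link $[z_{l'},z_{l'+1}]$ and restart from $l'+1$. By Lemma~\ref{L2}, the cost increases by at most $16\sum_l1/h(z_l)\le64\rho_i$. Any three consecutive new links form a wide interval.

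Adjoin the reflection of the new chain. We obtain a symmetric chain on $[-b,b]$, of cost at most $132\rho_i$, in which any five consecutive links form a wide interval.

\emph{Step 2: stations.} A \emph{station} is a pair $(I,s)$. It gives vertex $k$ the weight $\phi(k)=\exp\{-\dist(s\beta_k,I)\}$, and its total weight is $M=N_s(I)$. Give each link $[z,w]$ a list of stations, according to the term that attains the maximum in \eqref{cdef}:
\[
(w,-s),\ (z,s)\quad\text{for }N_s(z)N_{-s}(w);\qquad(w,-s),\ ([z,w],s),\ (z,-s)\quad\text{for }N_s([z,w]).
\]
Concatenate the lists from right to left. Put two special stations $(b,+),(b,-)$ at the start, and two special stations $(-b,+),(-b,-)$ at the end. Two neighbours of equal sign must sit at the same chain point. Between any such neighbours insert the station of opposite sign at that point, and attach it to an adjacent link.

Number the stations $0,\ldots,n$, and write $I_l$, $\phi_l$ and $M_l$ for the quantities belonging to station $l$. Station $l$ has sign $(-1)^l$, and $n$ is odd. Stations $2,\ldots,n-2$ are called \emph{ordinary}, and each link has at most five of them. Admissibility gives $M_l\ge1$ for all $l$. We redefine $M_0=M_n=1$.

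\emph{Step 3: layers.} The \emph{window} of a link is the union of the links at most five places from it. It is extended to infinity on any side where fewer than five links remain. The \emph{range} of an ordinary station $(I,s)$ is the set of vertices $k$ for which $s\beta_k$ lies in the window of its link.

The range carries at least $3/4$ of the total weight. Indeed, if $u$ is a finite right endpoint of the window and $w=\max I$, then $[w,u]$ is wide. The vertices with $s\beta_k>u$ therefore carry weight at most $e^{w-u}N_s(u)\le N_s(w)/8\le M/8$. The left side is treated in the same way.

Windows of links at least 16 places apart are more than one unit apart, and the reflection of a window is a window. So there is an absolute constant $T_0$ such that each range meets at most $T_0$ ranges, counting itself, and so does each set of vertices whose parameters lie in a unit interval. Colour the ordinary stations with $T_0$ colours so that stations of equal colour have disjoint ranges.

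Sort the vertices by their parameters and label them cyclically with $T^*=2T+T_0$ labels. Reserve $T$ labels for station 1, $T$ for station $n-1$, and one for each colour. For a nonnegative unimodal sequence, the sums over two label classes differ by at most the largest term, because every level set is an interval.

Let $B=4T^*(T_0+2)$. Call an ordinary station $l$ \emph{heavy} if some vertex in its range has $\phi_l(k)\ge M_l/B$, and in that case let $\nu_l$ be the point mass at such a vertex. Let $\nu_0$ and $\nu_n$ be the point mass at $i$. We call these layers \emph{hub layers} and their vertices \emph{hubs}. A range contains at most $T_0+1$ hubs, and a unit interval contains the parameters of at most $T_0+1$ hubs.

For any other ordinary station, let $\nu_l$ be proportional to $\phi_l$ on the non-hub vertices in its range that bear the label of its colour. These vertices carry a fraction at least
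\[
\frac3{4T^*}-\frac1B-\frac{T_0+1}B=\frac1{2T^*}
\]
of the total weight.

For $l\in\{1,n-1\}$, let $S_l$ be the set of non-hub vertices with the reserved labels, and let $\nu_l(k)=v_{ik}/v(S_l)$ on $S_l$, where $v(S)=\sum_{k\in S}v_{ik}$. The function $v_{ik}$ is unimodal in $\beta_k$ and at most $1/4$, and its sum over the hubs is at most $C$. Hence
\begin{equation}\label{vS}
v(S_l)\ge Tv_{ii}/T^*-C_T\ge v_{ii}/4 .
\end{equation}
Using \eqref{vN} for these two layers, we find that $\nu_l(k)\le B\phi_l(k)/M_l$ for every $l$ and $k$. The non-hub layers have pairwise disjoint supports, which contain no hubs.

\emph{Step 4: summing over runs.} The bound on $\nu_l$ gives
\[
\sum_k\nu_l(k)^2\le\frac B{M_l},\qquad\sum_k\nu_l(k)^2e^{\pm(-1)^l\beta_k}\le\frac B{M_l}\max_{x\in I_l}e^{\pm x}.
\]
Therefore
\[
w_{l,m}^\pm\le\frac{B^{m-l+1}e^{\diam(I_l\cup I_m)}}{M_l\cdots M_m}.
\]
Say that the run $l,\ldots,m$ \emph{crosses} a link $[z,w]$ if it contains two consecutive stations from the list of that link. The stations of the list that lie in the run then contribute at least $e^{w-z}c(z,w)$ to the denominator.

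Suppose that a run crosses $j\ge1$ links. These links are consecutive, their union contains $I_l\cup I_m$, and the run has at most $5j+C$ stations. So $w^\pm_{l,m}\le B^{5j+C}\prod1/c$, with the product over the crossed links. At most $C$ runs cross exactly a given set of links. The total contribution of these runs is thus at most
\[
C_T\sum_{j\ge1}(132B^5\rho_i)^j\le C_T\rho_i .
\]

A run that crosses no link stays at one chain point $z$, and there are at most $C$ such runs at each chain point. Unless the run is $(0,1)$ or $(n-1,n)$, its denominator is at least $h(z)$. By Lemma~\ref{L2} these runs also contribute at most $C_T\rho_i$. The two exceptional runs contribute at most $C_T/v_{ii}$.

Let $w$ be the sum of all the $w^\pm_{l,m}$, and let $w'$ be the same sum without the two exceptional runs. We have shown that
\begin{equation}\label{ww}
w\le C_TR_i<1,\qquad w'\le C_T\rho_i .
\end{equation}

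\emph{Step 5: making the sequence simple.} Two consecutive hub layers would give $w^+_{l-1,l}w^-_{l-1,l}=1$, contrary to \eqref{ww}. So every step has an end in a non-hub layer, and that vertex belongs to no other layer. Consecutive supports are therefore disjoint. Moreover, two steps can take the same value only if they are steps $u$ and $u+1$, and $\nu_{u-1}=\nu_{u+1}$ is a hub layer.

Wherever this happens, delete layers $u$ and $u+1$. The result is a simple sequence. The quantity $\Xi^\pm$ factorizes over the blocks between successive hub layers, each factor is at least one, and each deletion removes one block. Thus \eqref{Xi} and Lemma~\ref{L3} give $\var(W^\pm)\le e^w-1\le2w$. By Lemma~\ref{L3} and Chebyshev's inequality,
\[
E\{\min(1,\sigma_i^2)\}\le\pr(\bar W<1/2)+E\{(W^+-W^-)^2\}\le Cw .
\]
Taking $T=T_0$ proves the first assertion.

\emph{Step 6: the sharp constant.} Suppose that $v_{ii}\to\infty$ and $v_{ii}\rho_i\to0$, and keep $T$ fixed. If $\nu_2$ were the point mass at $i$, then
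\[
w'\ge w^+_{1,2}+w^-_{1,2}=\sum_k\nu_1(k)^2\,\frac{p_{ik}^2+(1-p_{ik})^2}{v_{ik}}\ge\frac1{2v_{ii}},
\]
which contradicts \eqref{ww} for large $t$. So layer 1 is not deleted, and by the same argument neither is layer $n-1$.

Put $\bar\nu=\nu_1+\nu_{n-1}$. The projections of $W^+-1$ and $W^--1$ on the span of the variables $A_{ik}-p_{ik}$, $k\in S_1\cup S_{n-1}$, are
\[
\Lambda^+=\sum_k\bar\nu(k)\frac{A_{ik}-p_{ik}}{p_{ik}},\qquad\Lambda^-=-\sum_k\bar\nu(k)\frac{A_{ik}-p_{ik}}{1-p_{ik}} .
\]
They have variances $w^\pm_{0,1}+w^\pm_{n-1,n}$. By \eqref{Xi} and \eqref{ww},
\[
E\{(W^\pm-1-\Lambda^\pm)^2\}\le w'+w^2=o(1/v_{ii}).
\]
Also, $\var(\Lambda^+-\Lambda^-)=1/v(S_1)+1/v(S_{n-1})$. Hence \eqref{vS} gives
\[
v_{ii}E\{(W^+-W^-)^2\}\le4+2T_0/T+o(1).
\]
Since $\bar W\to1$ in probability, the second assertion follows from Lemma~\ref{L3}, on taking $T$ large and $\mathcal E_i=\{\bar W\ge1-1/T\}$.
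\end{proof}

\section*{Appendix 3}

Let $P_\beta$ denote the law of the graph, and let $\KL$ denote Kullback--Leibler divergence.

\begin{proposition}\label{P3}
For every $\beta$, $i$ and $0<\delta\le1$, there is a finite mixture $Q$ of laws $P_{\beta'}$, each with $|\beta_i'-\beta_i|=\delta$, such that
\[
\KL(P_\beta\,\|\,Q)\le C\delta^2/\min(1,R_i).
\]
For each $j$ with $v_{jj}\ge1$, all components of $Q$ have the same value of $\beta_j'$, and $|\beta_j'-\beta_j|\le\delta$.
\end{proposition}

Let $b=\beta_i>0$. A \emph{cut} is one of the following:
\begin{itemize}
\item a point $z\in(-b,b]$, with weight $\gamma=h(z)$;
\item a \emph{gap}, meaning the closure $I\subset[-b,b]$ of a component of $\{z:N_+(z)<1\}$, with weight $\gamma=e^{-|I|}N_-(I)$.
\end{itemize}
At both ends of a gap $N_+=1$, and no $\beta_j$ lies in its interior.

\begin{lemma}\label{L4}
Let $I_1,\ldots,I_m$ be cuts, ordered from left to right, such that $\lambda(\max I_l,\min I_{l'})\ge8^{l'-l-1}$ for $l<l'$. Then there is a mixture $Q$ of the form described in Proposition~\ref{P3} with $\KL(P_\beta\,\|\,Q)\le C\delta^2/\sum_l\gamma_l^{-1}$.
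\end{lemma}

\begin{proof}
\emph{Step 1: the mixture.} Put
\[
\delta_l=\frac{\delta\gamma_l^{-1}}{\sum_{l'}\gamma_{l'}^{-1}},\qquad U(x)=\sum_l\delta_l1(x\ge\max I_l),\qquad y_k=-\beta_k .
\]
Call vertex $k$ \emph{exposed} if $y_k$ lies in the interior of one of the gaps $I_l$. Consider the parameters
\[
\beta_k'=\beta_k+U(\beta_k)-U(y_k)+\log\xi_k,
\]
where $\xi_k=1$ if $k$ is not exposed. Vertex $i$ is not exposed, and $\beta_i'=\beta_i+\delta$. By \eqref{vN}, no vertex $j$ with $v_{jj}\ge1$ is exposed, and for such a vertex $|\beta_j'-\beta_j|\le\delta$.

For $j\neq k$, let $B_{jk}=A_{jk}$ if $\beta_j<y_k$, and let $B_{jk}=1-A_{jk}$ otherwise. Then $E(B_{jk})\le o_{jk}=e^{-|\beta_j-y_k|}$. Let $X_k$ and $Y_k$ be the sums of $B_{jk}$ over the $j$ with $\beta_j<y_k$ and over the remaining $j$, respectively. Then $d_k-X_k+Y_k$ is nonrandom. Up to a factor that does not depend on the graph,
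\[
\frac{dP_{\beta'}}{dP_\beta}=\prod_k\xi_k^{d_k}\exp\Bigl[\sum_{j\ne k}A_{jk}\{U(\beta_j)-U(y_k)\}\Bigr]\propto\prod_k\xi_k^{X_k-Y_k}\exp\Bigl\{-\sum_{j\ne k}B_{jk}|U(\beta_j)-U(y_k)|\Bigr\}.
\]
Put $\delta(k)=\delta_l$ if $k$ is exposed in $I_l$, and $\delta(k)=0$ if $k$ is not exposed. Then
\[
|U(\beta_j)-U(y_k)|=\delta(k)1(\beta_j\ge y_k)+\Delta_{jk},
\]
where $\Delta_{jk}$ is a sum of terms $\delta_l$ over cuts that lie entirely between $\beta_j$ and $y_k$. With $\xi_k'=e^{-\delta(k)}/\xi_k$ and $T_k=\sum_{j\ne k}\Delta_{jk}B_{jk}$, the likelihood ratio is proportional to $\prod_k\xi_k^{X_k}(\xi_k')^{Y_k}e^{-T_k}$.

Give the exposed $\xi_k$ independent two-point distributions, to be chosen in Step 2, and let $E_\xi$ denote expectation over them. Set
\[
L_k=E_\xi\{\xi_k^{X_k}(\xi_k')^{Y_k}\},\qquad H_k=\log L_k-T_k,\qquad H=\sum_kH_k .
\]
Then $e^H$ is a positive combination of the likelihood ratios, so $dQ=e^H\,dP_\beta/E(e^H)$ is a mixture of the required form.

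We use the generalized H\"older inequality of \citet{Finner}: if nonnegative functions $F_k$ of independent variables are such that each variable enters at most two of them, then $E(\prod_kF_k)\le\prod_k\{E(F_k^2)\}^{1/2}$. Each edge enters only two of the $H_k$. Hence
\begin{equation}\label{finner}
\KL(P_\beta\,\|\,Q)=\log E\{e^{H-E(H)}\}\le\frac12\sum_k\log E\bigl[e^{2\{H_k-E(H_k)\}}\bigr].
\end{equation}
We shall use the bound $\log E[e^{F-E(F)}]\le E(e^F-1-F)$. If $k$ is not exposed, then $H_k=-T_k$. Applying the bound to each independent summand shows that the $k$th term of the sum in \eqref{finner} is at most $2\sum_jo_{jk}\Delta_{jk}^2$.

\emph{Step 2: exposed vertices.} Let $k$ be exposed in $I_l=[z,w]$, and drop the subscript $k$ from $X$, $Y$, $\xi$, $L$ and $T$. Put
\[
a=\sum_{j:\,\beta_j<y_k}e^{\beta_j-y_k},\qquad a'=\sum_{j:\,\beta_j>y_k}e^{y_k-\beta_j}.
\]
Both are positive, since otherwise $N_+$ would be strictly monotone on the gap. Also,
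\[
a+a'=N_+(y_k)<1,\qquad aa'\le e^{z-y_k}N_+(z)\,e^{y_k-w}N_+(w)=e^{-|I_l|}.
\]
The variables $X$ and $Y$ are independent sums of independent indicators, with means at most $a$ and $a'$. So $\pr(X=x,Y=y)\le a^x(a')^y/(x!\,y!)$.

Suppose that $a\ge a'$; in the other case, exchange the roles of $(X,a,\xi)$ and $(Y,a',\xi')$. Let $q=(a/a')^{1/2}$. The equation $(1-\eta)(1+q\eta)=e^{-\delta_l}$ has one root in $(-1/q,0)$ and one in $(0,1)$. Let $\eta$ have the distribution with mean zero on these two roots, and put $\xi=1-\eta$ and $\xi'=1+q\eta$. Then
\[
E_\xi(\xi)=E_\xi(\xi')=1,\qquad|\eta|\le1,\qquad E_\xi(\eta^2)=(1-e^{-\delta_l})/q\le\delta_l/q .
\]
Expanding $(1-\eta)^X(1+q\eta)^Y$ in powers of $\eta$ gives
\[
|L-1|\le(\delta_l/q)\,2^X(2q)^Y1(X+Y\ge2).
\]
Since $q^2a'=a<1$, it follows that
\[
E\{(L-1)^2\}\le(\delta_l/q)^2(e^{8a}-1-8a)\le C\delta_l^2aa' .
\]
Jensen's inequality gives $L\ge e^{-\delta_l\min(X,Y)}$. So the negative part of $\log L$ has second moment at most $\delta_l^2E(XY)\le\delta_l^2aa'$. Since $\sum_jo_{jk}<1$, we also have $E(T^2)\le2\sum_jo_{jk}\Delta_{jk}^2$.

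Finally, $e^{2x}-1-2x$ is at most $2(e^x-1)^2$ for $x\ge0$ and at most $2x^2$ for $x\le0$, and $T\ge0$. Hence the $k$th term of the sum in \eqref{finner} is at most
\[
C\delta_l^2e^{-|I_l|}+C\sum_jo_{jk}\Delta_{jk}^2 .
\]
At most $N_-(I_l)$ vertices are exposed in $I_l$. Therefore
\begin{equation}\label{KLsum}
\KL(P_\beta\,\|\,Q)\le C\sum_l\delta_l^2\gamma_l+C\sum_{j,k}o_{jk}\Delta_{jk}^2 .
\end{equation}

\emph{Step 3: overlap of the cuts.} Consider the pairs $(j,k)$ for which $[z,w]$ lies between $\beta_j$ and $y_k$. The sum of $o_{jk}$ over these pairs is at most
\[
S([z,w])=f_+(z)g_-(w)+f_-(z)g_+(w).
\]
For both kinds of cut, $S(I_l)\le2\gamma_l$. For $l<l'$, the hypothesis on $\lambda$ gives
\[
S([\min I_l,\max I_{l'}])\le8^{-(l'-l-1)}\min\{S(I_l),S(I_{l'})\}.
\]
Expanding $\Delta_{jk}^2$, we obtain
\[
\sum_{j,k}o_{jk}\Delta_{jk}^2\le16\sum_{l,l'}8^{-|l-l'|}\delta_l\delta_{l'}(\gamma_l\gamma_{l'})^{1/2}\le C\sum_l\delta_l^2\gamma_l .
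\]
Since $\sum_l\delta_l^2\gamma_l=\delta^2/\sum_l\gamma_l^{-1}$, the lemma follows from \eqref{KLsum}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P3}]
Changing only $\beta_i$, by $\delta$, gives a divergence of at most $C\delta^2v_{ii}$. This suffices if $v_{ii}\le1$ or $\rho_i\le1/v_{ii}$, so assume that neither holds. Then $b$ is admissible, by \eqref{vN}. Moreover $b>0$, since $b=0$ would give $\rho_i\le1/h(0)\le1/v_{ii}$. If $h(z)\le1$ for some $z\in[0,b]$, apply Lemma~\ref{L4} to that single point. We may therefore assume that $h>1$ on $[0,b]$. In particular, $0$ is admissible.

Set $z_0=0$. Given an admissible $z_l<b$, let $u$ be the largest point of $[z_l,b]$ with $\lambda(z_l,u)\le8$. If $u$ is admissible, set $z_{l+1}=u$. Otherwise, let $(z_l',z_{l+1})\subset(z_l,b)$ be the component of the set of inadmissible points that contains $u$. The open sets $\{N_+<1\}$ and $\{N_-<1\}$ are disjoint on $[0,b]$, so this interval is a component of one of them. Accordingly, either its closure or the reflection of its closure is a gap, and the weight of that gap is at most $c(z_l',z_{l+1})$.

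Every $[z_l,z_{l+1}]$ except possibly the last is wide, so the procedure reaches $b$. Apply Lemma~\ref{L2} to the chain formed by the points $z_l$ and $z_l'$. This gives
\[
\rho_i\le16\sum_l\frac1{h(z_l)}+9\sum_{\text{gaps}}\frac1\gamma .
\]
Consider three families of cuts: the points $z_l$, the gaps obtained in $[0,b]$, and the gaps obtained in $[-b,0]$. Each family satisfies the hypothesis of Lemma~\ref{L4}, and one of them has $\sum\gamma^{-1}\ge\rho_i/34\ge R_i/68$.
\end{proof}

\section*{Appendix 4}

\begin{proof}[Proof of Theorem~\ref{T1}]
The first bound in (a) is Proposition~\ref{P2}. If $R\le1$, then $v_{jj}\ge1$ for all $j\le r$. Take $Q$ from Proposition~\ref{P3} with $\delta=1$. All its components have the same value $\theta+a$ of the parameter of interest, with $|a_i|=\|a\|_\infty=1$. The chain rule for divergence and the bound on $\kappa_3$ in Lemma~\ref{L1} give
\[
\frac C{R_i}\ge E\int_0^1(1-x)\,a^TJ(\theta+xa)a\,dx\ge\frac{e^{-8}}2E(a^TJa)\ge\frac{e^{-8}}2E(\sigma_i^{-2}).
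\]

For (b), condition on $\F$, and suppose first that $\varepsilon$ and $r\varepsilon\log(1/\varepsilon)$ are small. By Proposition~\ref{P1}(a), $|Z|^2\le3r\log(1/\varepsilon)$ except with probability at most $2r\varepsilon$. On this event, Proposition~\ref{P1}(b) shows that the studentized statistic differs from $e^TZ$ by at most $C\varepsilon|Z|^2$, where $e=J^{-1/2}a/|J^{-1/2}a|$. The conditional Kolmogorov distance is thus at most
\[
Cr\,\omega\{\min(1,\varepsilon^2)\},\qquad\omega(x)=x^{1/2}\{2+\log(1/x)\}.
\]
For a large enough $C$, this bound is trivial in the remaining cases. The function $\omega$ is increasing and concave on $[0,1]$, and $E\{\min(1,\varepsilon^2)\}\le CR$ by part (a). Jensen's inequality gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Apply Proposition~\ref{P3} with $\delta=\epsilon\min(1,R_i^{1/2})$. Under $Q$, with probability at least $1-\alpha$, the set $\mathcal C$ contains a point at distance $\delta$ from $\beta_i$. By Pinsker's inequality, this event has probability at least $1-\alpha-C\epsilon$ under $P_\beta$. Also, $\beta_i\in\mathcal C$ with probability at least $1-\alpha$ under $P_\beta$.
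\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
If $R\to0$, then $\varepsilon\to0$ in probability by Theorem~\ref{T1}(a). Proposition~\ref{P1} and the Cram\'er--Wold device give (b), the asymptotic normality and the limit of $J^{-1/2}\tilde JJ^{-1/2}$. The statement about $\sigma_i^2/R_i$ follows from Theorem~\ref{T1}(a) and Markov's inequality.

Suppose that (b) holds, and let
\[
\mathcal C=\bigl\{\theta':[a^T\{D-\nabla K(\theta')\}]^2\le(r/\alpha)\,a^TJ(\theta')a\ \text{ for all }a\bigr\}.
\]
This set is honest, by Markov's inequality conditional on $\F$. Suppose that $\tilde\theta+sa\in\mathcal C$, where $s>0$ and $\|a\|_\infty=1$, and put $\varphi(x)=a^TJ(\tilde\theta+xa)a$. Lemma~\ref{L1} gives $|\varphi'|\le8\varphi$. Hence
\[
\frac r\alpha\,\varphi(s)\ge\Bigl\{\int_0^s\varphi(x)\,dx\Bigr\}^2\ge\varphi(0)\varphi(s)\frac{(1-e^{-8s})^2}{64}.
\]
It follows that $(1-e^{-8s})^2\le64(r/\alpha)\|\tilde J^{-1}\|$, which proves (c).

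Finally, (c) implies (a) by Theorem~\ref{T2}, applied to each coordinate projection of the confidence set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $\Sigma=G^{-1/2}JG^{-1/2}$. Then $E(\Sigma_{ii})\le1$ and $(\Sigma^{-1})_{ii}=v_{ii}\sigma_i^2$. Let $\mathcal E$ be the intersection of the events $\mathcal E_i$ in Proposition~\ref{P2}. Then
\[
\limsup E(\tr\,\Sigma+\tr\,\Sigma^{-1}-2r;\,\mathcal E)\le r\eta .
\]
The integrand is the sum of $(x-1)^2/x$ over the eigenvalues $x$ of $\Sigma$, and $\eta$ is arbitrary. So $\Sigma\to I_r$ in probability. By Fatou's lemma,
\[
\var\{E(d_i\mid\F)\}/v_{ii}=1-E(\Sigma_{ii})\to0 .
\]
Proposition~\ref{P1}(b) now gives
\[
G^{1/2}(\tilde\theta-\theta)=\Sigma^{-1}G^{-1/2}\{D-E(D\mid\F)\}+o_p(1)=G^{-1/2}\{D-E(D)\}+o_p(1).
\]
Apart from the edges among the first $r$ vertices, $d_1,\ldots,d_r$ are independent sums of independent indicators, with diverging variances. Asymptotic normality follows from Lindeberg's theorem.
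\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Write $m_i=e^{-|\beta_i|}N_+(0)$ for the sum in \eqref{simple}. We have $N_s(z)\ge m_i$ for $|z|\le|\beta_i|$. If $m_i\to\infty$, then $0$ and $|\beta_i|$ are eventually admissible, and $v_{ii}\to\infty$ by \eqref{vN}. Moreover,
\[
c(0,|\beta_i|)\ge m_iN_-(\beta_i)\ge m_iv_{ii},
\]
so $v_{ii}\rho_i\le1/m_i\to0$. If all $\beta_k\le b_0$, where $b_0\ge0$, then $m_i\ge e^{-4b_0}E(d_i)$. The remaining claims follow from this and from $R_i\ge1/v_{ii}\ge1/E(d_i)$.
\end{proof}

\end{document}
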